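\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dimv}{\operatorname{\mathbf{dim}}}
\newcommand{\W}{\mathcal W}

\begin{document}

\title[Subadditive functions and reduced words]{Subadditive functions and reduced words in the Weyl group of a Kac-Moody algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Kleiner and Pelley that the Weyl group of an indecomposable symmetrizable generalized Cartan matrix is infinite if and only if all powers of a given Coxeter element are reduced words. If some power is not reduced, a simple root passes through finitely many positive roots and then turns negative. Summing coordinates of these roots gives a subadditive function that is not additive, so the group is finite. The same proof applies to every irreducible Coxeter group of finite rank and to every word with intervening neighbors. We also give a direct proof that a (+)-admissible sequence is a shortest sequence annihilating a representation of a valued quiver exactly when its word is reduced.
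\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be an indecomposable symmetrizable generalized $n\times n$ Cartan matrix, let $\W$ be its Weyl group with simple reflections $\sigma_1,\dots,\sigma_n$, and let $c$ be a Coxeter element, that is, the product of the $\sigma_i$ in some order. Howlett \cite{h} showed that $c$ has infinite order when $\W$ is infinite. Kleiner and Pelley \cite[Theorem 2.8]{kp2} proved the stronger statement that $\W$ is infinite if and only if $\ell(c^m)=|m|n$ for all $m\in\mathbb Z$, where $\ell$ is the length. Fomin and Zelevinsky had treated bipartite Coxeter elements \cite[Corollary 9.6]{fz}, and symmetric matrices were treated in \cite{kp1}. The proof in \cite{kp2} rests on preprojective representations of valued quivers, and we know of three later proofs, all valid for irreducible Coxeter groups of finite rank. Speyer \cite{s} combines a skew-symmetric form on the root space, Demazure products, and a partial order on admissible sequences. H. Eriksson and K. Eriksson \cite{ee} reduce to the list of affine Coxeter graphs, check these with the root automaton, and compare orientations by a chip-firing game. Marquis \cite[Corollary F]{m} uses the CAT(0) geometry of the Davis complex. The first two of these proofs cover more words than the powers of $c$, namely, the words with intervening neighbors (Definition \ref{def:in}).

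We prove the theorem in this generality (Theorems \ref{thm:in} and \ref{thm:main}) by one summation. A nonreduced word with intervening neighbors yields an explicit vector $u$ with $u\ge0$, $Au\ge0$, and $Au\ne0$ (Proposition \ref{prop:sum}), in other words, a subadditive function that is not additive. A sum of squares then shows that the quadratic form of $A$ is positive definite (Lemma \ref{lem:vinberg}). Only two textbook facts are quoted: the length function determines the sign of a root, and a positive definite form makes $\W$ finite. There is no classification of graphs, no change of orientation, and no rewriting of words. The whole proof is Section \ref{sec:words}.

The argument has familiar sources. Following a simple root along a word is also the starting point of \cite{ee}, and Lemma \ref{lem:vinberg} is due to Vinberg \cite{v}. Bernstein, Gelfand, and Ponomarev \cite{bgp} sum a vector over its orbit under a Coxeter element of finite order, and Happel, Preiser, and Ringel \cite{hpr} obtain subadditive functions by summing over periodic orbits of the Auslander-Reiten translation. What we believe to be new is the use of such a sum, taken along a minimal nonreduced word, to prove the theorem.

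Kleiner and Pelley derive their theorem from another one: a (+)-admissible sequence is a shortest sequence annihilating some preprojective representation if and only if its word is reduced \cite[Theorem 2.6]{kp2}. We do not need this result, but Section \ref{sec:reps} gives a direct proof of it, Dynkin diagrams included (Theorem \ref{thm:reps}). That proof uses the basic properties of reflection functors and avoids the preprojective component, canonical forms, and principal sequences.

\section{Preliminaries}\label{sec:prelim}

Throughout, $A=(a_{ij})$ is a real $n\times n$ matrix with $a_{ii}=2$, with $a_{ij}\le0$ for $i\ne j$, and with $d_ia_{ij}=d_ja_{ji}$ for some $d_1,\dots,d_n>0$. Its graph $\Gamma$ has vertices $1,\dots,n$, and distinct vertices $i,j$ are {\it neighbors} if $a_{ij}\neq0$. We assume that $\Gamma$ is connected. Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$. Inequalities between vectors are coordinatewise. Put
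\[
\sigma_i(v)=v-(Av)_i\,e_i,\qquad q(v)=\sum_{i,j}d_ia_{ij}v_iv_j\qquad(v\in\mathbb R^n),
\]
and let $\W$ be the group generated by $\sigma_1,\dots,\sigma_n$. We always assume one of the following.
\begin{itemize}
\item[(i)] $A$ is integral. Then $A$ is an indecomposable symmetrizable generalized Cartan matrix, and $\W$ is its Weyl group.
\item[(ii)] $a_{ij}=-2\cos(\pi/m_{ij})$ for a Coxeter matrix $(m_{ij})$. Then $\W$ is the corresponding irreducible Coxeter group in its geometric representation.
\end{itemize}

The {\it length} $\ell(w)$ of $w\in\W$ is the least number of factors in an expression of $w$ as a product of the $\sigma_i$. For a sequence of vertices $S=x_1,\dots,x_s$ we put $w(S)=\sigma_{x_s}\cdots\sigma_{x_1}$, and we call this word {\it reduced} if $\ell(w(S))=s$.

We quote \cite[Lemma 3.11 and Proposition 4.9]{kac} in case (i), and \cite[Theorems 5.4 and 6.4]{hum} in case (ii).

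\begin{prop}\label{prop:facts}
\begin{itemize}
\item[(a)] Let $w\in\W$. If $\ell(w\sigma_i)>\ell(w)$, then $w(e_i)\ge0$. Otherwise $w(e_i)\le0$.
\item[(b)] If $q$ is positive definite, then $\W$ is finite.
\end{itemize}
\end{prop}

The following term comes from \cite{ee}.

\begin{defn}\label{def:in}
A sequence of vertices has {\it intervening neighbors} if, between any two occurrences of a vertex, every neighbor of that vertex occurs.
\end{defn}

\section{Reduced words in the Weyl group}\label{sec:words}

We begin with Vinberg's criterion (see \cite{v} or \cite[Chapter 4]{kac}) and include its standard proof.

\begin{lem}\label{lem:vinberg}
If some $u\ge0$ satisfies $Au\ge0$ and $Au\ne0$, then $q$ is positive definite.
\end{lem}

\begin{proof}
If $u_i=0$, then $(Au)_i\ge0$ forces $u_j=0$ for all neighbors $j$ of $i$. Since $\Gamma$ is connected and $u\ne0$, all $u_i$ are therefore positive. Writing $v_i=t_iu_i$ and expanding, we get
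\[
q(v)=\sum_i d_iu_i(Au)_i\,t_i^2+\sum_{i<j}d_i(-a_{ij})u_iu_j\,(t_i-t_j)^2 .
\]
Every term is nonnegative. If $q(v)=0$, the second sum shows that the $t_i$ are all equal, and the first shows that one of them is $0$. Thus $v=0$.
\end{proof}

\begin{prop}\label{prop:sum}
If $S=x_1,\dots,x_s$ has intervening neighbors and $w(S)$ is not reduced, then some $u\ge0$ satisfies $Au\ge0$ and $Au\ne0$.
\end{prop}

\begin{proof}
Every segment of consecutive terms of $S$ has intervening neighbors, so we may assume that the words of all proper segments are reduced. Put $\gamma_1=e_{x_1}$ and $\gamma_k=\sigma_{x_k}(\gamma_{k-1})$ for $2\le k\le s$. Proposition \ref{prop:facts}(a), applied to $w=\sigma_{x_k}\cdots\sigma_{x_2}$ and $i=x_1$, gives
\[
\gamma_1,\dots,\gamma_{s-1}\ge0,\qquad \gamma_s\le0 .
\]
For vertices $i$ and $j$, put
\[
u_{ij}=\sum_{k\ge2,\ x_k=i}(\gamma_{k-1})_j ,
\]
which is a sum of nonnegative terms. The step from $\gamma_{k-1}$ to $\gamma_k$ subtracts $(A\gamma_{k-1})_{x_k}$ from coordinate $x_k$ and changes no other coordinate. Adding up all the changes of coordinate $i$ gives
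\begin{equation}\label{eq:total}
\sum_j a_{ij}u_{ij}=(\gamma_1-\gamma_s)_i .
\end{equation}

We claim that
\begin{equation}\label{eq:compare}
u_{jj}\le u_{ij}\quad\text{whenever $i$ and $j$ are neighbors.}
\end{equation}
Take a nonzero term $(\gamma_{k-1})_j$ of $u_{jj}$, so that $x_k=j$. As the term is nonzero, $j$ occurs in $S$ before position $k$, say for the last time at position $h$. Then $\gamma_h,\dots,\gamma_{k-1}$ have the same $j$th coordinate. By hypothesis $x_p=i$ for some $p$ with $h<p<k$, so our term equals the term $(\gamma_{p-1})_j$ of $u_{ij}$. Different $k$ give different $p$, because $k$ is the first position of $j$ after $p$. This proves \eqref{eq:compare}.

Now let $u=(u_{11},\dots,u_{nn})\ge0$. Since $a_{ij}\le0$ for $j\ne i$, \eqref{eq:compare} and \eqref{eq:total} give
\[
(Au)_i=\sum_ja_{ij}u_{jj}\ \ge\ \sum_ja_{ij}u_{ij}=(\gamma_1-\gamma_s)_i .
\]
Hence $Au\ge\gamma_1-\gamma_s\ge e_{x_1}$.
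\end{proof}

\begin{thm}\label{thm:in}
If $q$ is not positive definite, in particular if $\W$ is infinite, then $w(S)$ is reduced for every sequence $S$ with intervening neighbors.
\end{thm}

\begin{proof}
Combine Proposition \ref{prop:sum}, Lemma \ref{lem:vinberg}, and Proposition \ref{prop:facts}(b).
\end{proof}

The theorem of Kleiner and Pelley is case (i) of the next statement, and Speyer's extension is case (ii).

\begin{thm}\label{thm:main}
Let $c=\sigma_{y_n}\cdots\sigma_{y_1}$, where $y_1,\dots,y_n$ is a permutation of $1,\dots,n$. The group $\W$ is infinite if and only if $\ell(c^m)=|m|n$ for all $m\in\mathbb Z$.
\end{thm}

\begin{proof}
Lengths are bounded in a finite group, which gives the sufficiency. Suppose $\W$ is infinite and $m\ge0$. The sequence $y_1,\dots,y_n$ repeated $m$ times has intervening neighbors, so $\ell(c^{-m})=\ell(c^m)=mn$ by Theorem \ref{thm:in}.
\end{proof}

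\section{Preprojective representations and reduced words}\label{sec:reps}

Nothing in this section is needed for Theorem \ref{thm:main}. We assume that $A$ is integral and $n>1$, and we recall some notions from \cite{bgp,dr,kp2}.

Fix an orientation of $\Gamma$ without oriented cycles. A sequence $S=x_1,\dots,x_s$ is {\it (+)-admissible} if each $x_k$ is a sink of the orientation obtained by reversing, in turn, all arrows at $x_1,\dots,x_{k-1}$. Reversal turns a sink into a source, and that vertex is a sink again only after each of its neighbors has been used. Thus {\it every (+)-admissible sequence has intervening neighbors}. We write $S\sim T$ if $T$ arises from $S$ by repeatedly interchanging consecutive terms that are not neighbors.

Fix also a modulation. It consists of division algebras $\mathbf k_i$, finite dimensional over a common central field, and, for neighbors $i,j$, of $\mathbf k_i$-$\mathbf k_j$-bimodules ${}_iB_j$ on which the field acts centrally, such that $\dim_{\mathbf k_i}{}_iB_j=-a_{ij}$ and both the left and the right dual of ${}_iB_j$ are isomorphic to ${}_jB_i$. A {\it representation} $X$ consists of finite dimensional $\mathbf k_i$-spaces $X_i$ and, for each arrow $i\to j$, a linear map ${}_jB_i\otimes X_i\to X_j$ or, equivalently, $X_i\to{}_iB_j\otimes X_j$. Its dimension vector is $\dimv X=(\dim_{\mathbf k_i}X_i)_i$, and $L_x$ denotes the simple representation with dimension vector $e_x$.

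For a sink $x$, the reflection functor $F_x^+$ replaces $X_x$ by the kernel of the map $\bigoplus_y{}_xB_y\otimes X_y\to X_x$. For a source $x$, the functor $F_x^-$ replaces $U_x$ by the cokernel of $U_x\to\bigoplus_y{}_xB_y\otimes U_y$. Both functors are additive, reverse the arrows at $x$, and keep the spaces at the other vertices. We have
\begin{equation}\label{eq:adj}
\Hom(F_x^-U,X)\cong\Hom(U,F_x^+X).
\end{equation}
Indeed, each side consists of the families of maps $U_y\to X_y$, $y\ne x$, that commute with the arrows not incident with $x$ and make the composite
\[
U_x\to\bigoplus_y{}_xB_y\otimes U_y\to\bigoplus_y{}_xB_y\otimes X_y\to X_x
\]
equal to zero. The following is contained in \cite[Proposition 2.1]{dr}.

\begin{prop}\label{prop:dr}
Let $X$ be indecomposable, and let $x$ be a sink (upper signs) or a source (lower signs). If $X\cong L_x$, then $F_x^\pm X=0$. Otherwise $F_x^\pm X$ is indecomposable, $F_x^\mp F_x^\pm X\cong X$, and $\dimv F_x^\pm X=\sigma_x(\dimv X)$.
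\end{prop}

For a (+)-admissible $S=x_1,\dots,x_s$, put $F(S)=F^+_{x_s}\cdots F^+_{x_1}$. Reflection functors at sinks that are not neighbors commute, so $S\sim T$ implies $F(S)\cong F(T)$.

\begin{defn}
The sequence $S$ {\it annihilates} $M$ if $F(S)M=0$, and $M$ is {\it preprojective} if some (+)-admissible sequence annihilates it. We call $S$ a {\it shortest} sequence annihilating $M$ if $F(S)M=0$, but $F(T)M\ne0$ whenever $T$ is a proper initial segment of a sequence equivalent to $S$.
\end{defn}

By \cite{kt}, a preprojective $M$ has only one such sequence up to equivalence. It is the canonical sequence $S_M$ of \cite{kp2}. Our proofs do not use this uniqueness.

Given a (+)-admissible $S=x_1,\dots,x_s$, write $X^{(k)}=F^+_{x_k}\cdots F^+_{x_1}X$ and $X^{(0)}=X$. As in \cite{bgp} and \cite[Corollary 2.3]{kp2}, consider the representations
\[
M_k=F^-_{x_1}\cdots F^-_{x_{k-1}}L_{x_k},\qquad 1\le k\le s .
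\]

\begin{lem}\label{lem:Mk}
\begin{itemize}
\item[(a)] $M_k\ne0$ if and only if $\sigma_{x_j}\cdots\sigma_{x_{k-1}}(e_{x_k})\ge0$ for $1\le j\le k$. In that case this vector is $\dimv M_k^{(j-1)}$, the representation $M_k$ is indecomposable, and $M_k^{(k)}=0$.
\item[(b)] Every indecomposable annihilated by $S$ is isomorphic to some $M_k$.
\item[(c)] The word $w(S)$ is reduced if and only if all $M_k$ are nonzero.
\item[(d)] If $M_k=0$, then the space of $X^{(k-1)}$ at $x_k$ is zero for every $X$.
\end{itemize}
\end{lem}

\begin{proof}
(a) By Proposition \ref{prop:dr}, $F^-_x$ sends an indecomposable $U$ to zero exactly when $\sigma_x(\dimv U)\not\ge0$. Apply this and the rest of that proposition to $x=x_{k-1},\dots,x_1$ in turn.

(b) If $X$ is indecomposable and $k$ is least with $X^{(k)}=0$, then $X^{(k-1)}\cong L_{x_k}$ and $X\cong M_k$ by Proposition \ref{prop:dr}.

(c) If $w(S)$ is reduced, so is every word $\sigma_{x_j}\cdots\sigma_{x_k}$, and the inequalities in (a) hold by Proposition \ref{prop:facts}(a). Conversely, the inequalities with $j=1$ show that $\ell(\sigma_{x_1}\cdots\sigma_{x_k})$ increases strictly with $k$, so $\ell(w(S))=s$.

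(d) By \eqref{eq:adj}, $\Hom(L_{x_k},X^{(k-1)})\cong\Hom(M_k,X)=0$. The left side is the space of $X^{(k-1)}$ at $x_k$, because $x_k$ is a sink at that stage.
\end{proof}

In the next proof we move an offending term to the end of the sequence and delete it. Speyer \cite{s} takes a similar step for Demazure products.

\begin{thm}\label{thm:reps}
For a (+)-admissible sequence $S$, the following are equivalent.
\begin{itemize}
\item[(a)] $S$ is a shortest sequence annihilating some preprojective representation.
\item[(b)] The word $w(S)$ is reduced.
\end{itemize}
\end{thm}

\begin{proof}
(b)$\implies$(a) By Lemma \ref{lem:Mk}(a) and (c), $M_1,\dots,M_s$ are indecomposable. They are pairwise nonisomorphic, since $M_k$ becomes zero exactly at step $k$. The sequence $S$ annihilates $M=M_1\oplus\dots\oplus M_s$. By Lemma \ref{lem:Mk}(b), a sequence with fewer than $s$ terms annihilates fewer than $s$ nonisomorphic indecomposables, so it does not annihilate $M$.

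(a)$\implies$(b) Let $S$ be a shortest sequence annihilating $M$, and suppose that $w(S)$ is not reduced. By Lemma \ref{lem:Mk}(c), there is a largest $k$ with $M_k=0$. Put $x=x_k$.

Suppose a neighbor of $x$ occurs after position $k$, for the first time at position $l$. Then $x_l$ does not occur strictly between positions $k$ and $l$. Neither does $x$, because $S$ has intervening neighbors. So $v=\sigma_{x_{k+1}}\cdots\sigma_{x_{l-1}}(e_{x_l})$ has $v_{x_l}=1$ and $v_x=0$. Since $M_l\ne0$, Lemma \ref{lem:Mk}(a) gives $v\ge0$ and $\dimv M_l^{(k-1)}=\sigma_x(v)$. But $(\sigma_xv)_x\ge-a_{x,x_l}>0$, contrary to Lemma \ref{lem:Mk}(d).

Thus no neighbor of $x$ occurs after position $k$, and hence neither does $x$. Therefore $S\sim Tx$, where $T$ is $S$ with its $k$th term deleted. By Lemma \ref{lem:Mk}(d), $M^{(k-1)}$ is zero at $x$, and so is $F(T)M=F^+_{x_s}\cdots F^+_{x_{k+1}}M^{(k-1)}$. At every other vertex, $F(T)M$ has the same space as $F_x^+F(T)M\cong F(S)M=0$. Hence $T$ annihilates $M$, a contradiction.
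\end{proof}

We conclude by recovering \cite[Corollary 2.7]{kp2}.

\begin{cor}
Suppose the valued graph of $A$ is not a Dynkin diagram. Then, for every modulation, each (+)-admissible sequence $S$ is a shortest sequence annihilating some preprojective representation, and $w(S)$ is reduced.
\end{cor}

\begin{proof}
The form $q$ is positive definite only for Dynkin diagrams \cite[Proposition 1.2]{dr}. Apply Theorems \ref{thm:in} and \ref{thm:reps}.
\end{proof}

\end{document}
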